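# Rokhlin actions of finite quantum groups and fusion categories are classified by the Elliott invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Rokhlin actions of a unitary fusion category on unital classifiable C\*-algebras are classified by the Elliott invariant, viewed as a module over the fusion ring. This classifies Rokhlin coactions of finite-dimensional C\*-Hopf algebras on such algebras up to conjugacy, and proves a conjecture suggested by Girón Pacheco and Szabó. On arbitrary separable unital C\*-algebras, we classify Rokhlin actions by approximate unitary equivalence classes and determine which classes occur. For Kirchberg algebras we determine the range of the K-theoretic invariant.

## 1. Introduction

All C\*-algebras in this paper are unital. *Classifiable* means simple, separable, nuclear, $\mathcal Z$-stable and satisfying the UCT. The Elliott invariant $KT_u(A)$ consists of $K_0(A)$, $[1]$, $K_1(A)$, $\operatorname{Aff}T(A)$, and the pairing $K_0(A)\to\operatorname{Aff}T(A)$, $x\mapsto\hat x$.

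### Previous results

Kodaka and Teruya [KT, Theorem 10.7] proved that approximately unitarily equivalent Rokhlin coactions of a finite-dimensional C\*-Hopf algebra on a separable C\*-algebra are conjugate by an approximately inner automorphism. This extended Izumi's theorem for finite groups [I1]. The strongest related results known to us are the following.

* Barlak, Szabó and Voigt [BSV] extended the theorem to coexact compact quantum groups; see also [GKL]. Approximate unitary equivalence remains a hypothesis.
* Izumi [I2] classified Rokhlin actions of finite groups by K-theory on UCT Kirchberg algebras and on classifiable algebras of tracial rank zero. He determined the range in the Kirchberg case.
* Girón Pacheco and Szabó [GS] extended Izumi's results to anomalous actions and $G$-kernels of finite groups. Outside real rank zero their classification needs the larger *total* invariant $\underline KT_u$. In their introduction they tentatively conjecture that $KT_u$ suffices, and point to tensor categories as a further direction.
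* Barlak and Szabó [BS] showed that every action of a finite group $G$ up to approximately inner automorphisms lifts to a Rokhlin action, provided the algebra absorbs $M_{|G|^\infty}$.

### New results

Fix a unitary fusion category $\mathcal C$, with simple objects $\mathrm{Irr}$ and fusion ring $R$. An action on $A$ is given by bimodules $A_X$, $X\in\mathcal C$. They make $K_*(A)$ and $\operatorname{Aff}T(A)$ into right $R$-modules. In Section 2 we define a Rokhlin property that specializes to those of [I1], [KT] and [GS].

**Theorem A.** *Let $\mathcal C$ act with the Rokhlin property on classifiable C\*-algebras $A$ and $B$. An isomorphism $KT_u(A)\to KT_u(B)$ is induced by a cocycle conjugacy if and only if it is $R$-linear.*

In the next theorem, juxtaposition is the tensor product of correspondences and $\approx$ is approximate unitary equivalence. The correspondence of a homomorphism $\theta$ is $[\theta]$, and $\iota:A\to A_\infty$ is the inclusion into the sequence algebra.

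**Theorem B.** *Let $A$ and $B$ be separable C\*-algebras.*

1. *Given Rokhlin actions on $A$ and $B$, an isomorphism $\theta:A\to B$ is approximately unitarily equivalent to the underlying map of a cocycle conjugacy if and only if $A_X[\theta]\approx[\theta]B_X$ for all $X\in\mathrm{Irr}$.*
2. *Let $E_X$, $X\in\mathrm{Irr}$, be correspondences $A\to A$ with $E_1=A$, and extend $X\mapsto E_X$ additively. There is a Rokhlin action on $A$ with $A_X\approx E_X$ for all $X$ if and only if $E_XE_Y\approx E_{XY}$ for all $X,Y$ and*
$$\bigoplus_{X\in\mathrm{Irr}}E_X\,P\,(E_{\bar X})_\infty\cong[\iota]\quad\text{for some correspondence }P:A\to A_\infty.\tag{$*$}$$

These conditions involve only the fusion rules. Hence, if two unitary fusion categories have the same fusion rules, their cocycle conjugacy classes of Rokhlin actions on any separable $A$ are in canonical bijection.

Call an $R$-module *locally induced* if it is the inductive limit of a sequence of modules $G_n\otimes_{\mathbb Z}R$, where the $G_n$ are finitely generated abelian groups.

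**Theorem C.** *A triple $(M_0,e,M_1)$ of $R$-modules $M_0,M_1$ and an element $e\in M_0$ arises as $(K_0(A),[1],K_1(A))$ for a Rokhlin action on a UCT Kirchberg algebra if and only if $M_0$ and $M_1$ are locally induced.*

Now let $H$ be a finite-dimensional C\*-Hopf algebra. For a coaction $\rho:A\to A\otimes H$, a representation $\pi$ of $H$ acts on K-theory and traces through $(\mathrm{id}\otimes\pi)\circ\rho$.

**Corollary D.**

1. *Rokhlin coactions of $H$ on classifiable algebras are conjugate if and only if their Elliott invariants are isomorphic as modules over the representation ring. Every such isomorphism lifts to a conjugacy.*
2. *On UCT Kirchberg algebras, the invariants that occur are exactly the triples in Theorem C with $e\cdot\pi=(\dim\pi)e$ for all $\pi$.*
3. *Let $A$ be separable and let $\rho:A\to A\otimes H$ be a unital \*-homomorphism satisfying the counit law. Then $\rho$ is approximately unitarily equivalent to a Rokhlin coaction if and only if it is coassociative up to approximate unitary equivalence and the correspondences given by $(\mathrm{id}\otimes\pi)\circ\rho$ satisfy $(*)$.*

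**Corollary E** (the conjecture of [GS]). *Let $G$ be a finite group. Two Rokhlin $G$-kernels on classifiable algebras are conjugate if and only if they have the same lifting obstruction and $G$-equivariantly isomorphic invariants $KT_u$.*

To our knowledge, Theorems A and B(2) are new even for ordinary actions of finite groups. We do not treat nonunital algebras or infinite compact quantum groups.

Several ideas come from earlier work. Classifying equivariant morphisms first is the strategy of [GaS, BSV, GS]. The use of limits of induced modules follows [I2]. Rokhlin towers for tensor categories acting on von Neumann algebras appear in [T].

## 2. Actions and the Rokhlin property

### Correspondences

A *correspondence* $E:A\to B$ is a finitely generated projective right Hilbert $B$-module with a unital \*-homomorphism $A\to\mathcal L(E)$. Equivalently, $E=\theta(1)B^n$ for a possibly nonunital \*-homomorphism $\theta:A\to M_n(B)$. We write $EF=E\otimes_BF$. A unital $\theta:A\to B$ gives the correspondence $[\theta]=B$, and $[\theta][\theta']\cong[\theta'\circ\theta]$.

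Put $B_\infty=\ell^\infty(B)/c_0(B)$, and define $E_\infty:A_\infty\to B_\infty$ in the same way. Then $E[\iota]\cong[\iota]E_\infty$.

Let $A,B,C$ be separable and $E,F:A\to B$. We write $E\approx F$ if there are Hilbert module unitaries $v_k:E\to F$ with $\|v_ka-av_k\|\to0$ for all $a\in A$. Lifting partial isometries shows that
$$E\approx F\iff E[\iota]\cong F[\iota].\tag{2.1}$$
Thus $\approx$ respects direct sums and tensor products. Moreover,
$$E\approx F\ \Longrightarrow\ EP\cong FP\ \text{ and }\ QE_\infty\cong QF_\infty\tag{2.2}$$
for all $P:B\to C_\infty$ and $Q:C\to A_\infty$. The first isomorphism comes from the usual diagonal argument applied to $v_k\otimes1$. For the second, $Q$ is given by matrices over a separable subalgebra of $A_\infty$, and a sufficiently fast subsequence of $(v_k)$ intertwines the actions of that subalgebra.

### Actions

We take $\mathcal C$ strict, with countably many objects, and write $XY$ for $X\otimes Y$. Fix standard solutions $r_X:1\to\bar XX$ and $\bar r_X:1\to X\bar X$ of the conjugate equations [NT, §2.2], trivial for $X=1$. Let $d_X$ be the dimension of $X$, and put
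$$\varepsilon_X=d_X^{1/2}\,\bar r_X^*:X\bar X\to1 .$$

An *action* on $A$ is a unitary tensor functor $X\mapsto A_X$ into the correspondences $A\to A$. Thus $A_1=A$, each $f\in\mathcal C(X,Y)$ gives a bimodule map $f:A_X\to A_Y$, and there are natural associative products $A_X\times A_Y\to A_{XY}$ inducing unitaries $A_X\otimes_AA_Y\cong A_{XY}$. We call $\mathbf A=(A_X)$ a *$\mathcal C$-algebra*.

As in [GN], a *morphism* $\varphi:\mathbf A\to\mathbf B$ is a family of linear maps $A_X\to B_X$ preserving the unit, the products, the inner products and the maps $f$. These linear maps are contractive. The *underlying map* $\varphi_1:A\to B$ is a \*-homomorphism. Isomorphisms are called *cocycle conjugacies*.

A unitary $w\in B$ gives an automorphism $\operatorname{Ad}w:\xi\mapsto w\xi w^*$ of $\mathbf B$. This defines unitary equivalence of morphisms and, using pointwise convergence, approximate unitary equivalence. The modules $(B_X)_\infty$ form a $\mathcal C$-algebra $\mathbf B_\infty$.

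**Lemma 2.1.** (a) *For a morphism $\varphi:\mathbf A\to\mathbf B$, the set $\varphi(A_X)B$ spans $B_X$.*

(b) *Let $\mathbf D$ be a $\mathcal C$-algebra. Let $A_X\subset D_X$ be closed subspaces with $1\in A_1$ that are stable under products, inner products and the maps $f$. Suppose that each $\bar r_X(1)$ is a limit of sums $\sum\xi_i\eta_i$ with $\xi_i\in A_X$, $\eta_i\in A_{\bar X}$. Then $(A_X)$ is a $\mathcal C$-algebra.*

*Proof.* In any $\mathcal C$-algebra $\mathbf D$, the conjugate equation gives
$$\zeta=(1_X\otimes r_X^*\otimes1_Y)(\bar r_X(1)\zeta),\qquad \zeta\in D_{XY}.$$
Replacing $\bar r_X(1)$ by $\sum\xi_i\eta_i$ turns the right side into $\sum\xi_i\cdot(r_X^*\otimes1_Y)(\eta_i\zeta)$.

For (a), take $Y=1$ and a decomposition of $\bar r_X(1)$ coming from $\mathbf A$.

For (b), the formula shows that the isometry $A_X\otimes_{A_1}A_Y\to A_{XY}$ has dense range. For $Y=1$ it shows that the map $\zeta\mapsto\sum\xi_i\,r_X^*(\eta_i\zeta)$ on $A_X$ can be made close to the identity, hence surjective. So $A_X$ is an algebraically finitely generated Hilbert module, and therefore projective. ∎

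An *equivariant correspondence* $\mathbf A\to\mathbf B$ is a correspondence $E$ with natural bimodule unitaries $u_X:A_XE\to EB_X$ such that $u_1=1$ and $u_{XY}=(u_X\otimes1)(1\otimes u_Y)$.

By Lemma 2.1(a), the formula $u_X(\xi\otimes b)=\varphi(\xi)b$ identifies morphisms with underlying map $\theta$ with equivariant structures on $[\theta]$. We write $[\varphi]$ for the resulting equivariant correspondence. The equivariant bimodule maps $[\varphi]\to[\psi]$ are the elements $w\in B$ with $w\varphi(\xi)=\psi(\xi)w$ for all $\xi$.

Actions pass through Morita equivalences. If $F$ is a full finitely generated projective Hilbert $B$-module, the bimodules $FB_X\bar F$ define an action on $\mathcal L(F)$, and $F$ becomes an invertible equivariant correspondence.

### The Rokhlin property

Let $\varphi:\mathbf A\to\mathbf B$ be a morphism and $t\in B\cap\varphi(A)'$. The insertion map $\xi\eta\mapsto\varphi(\xi)t\varphi(\eta)$ from $A_{XY}$ to $B_{XY}$ is well defined and has norm at most $\|t\|$, since it is induced by $1\otimes t\otimes1$ on $A_X[\varphi]B_Y$. Write $\varepsilon_X^*(1)=\sum_i\xi_{X,i}\eta_{X,i}$ with $\xi_{X,i}\in A_X$ and $\eta_{X,i}\in A_{\bar X}$, and set
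$$\operatorname{Av}_\varphi(t)=\sum_{X\in\mathrm{Irr}}\sum_i\varepsilon_X\big(\varphi(\xi_{X,i})\,t\,\varphi(\eta_{X,i})\big).$$
This does not depend on the decompositions. In particular,
$$\operatorname{Av}_{\varphi\circ\psi}(t)=\operatorname{Av}_\varphi(t)\quad\text{for every morphism }\psi\text{ into }\mathbf A.\tag{2.3}$$

**Definition 2.2.** A *Rokhlin projection* for $\varphi$ is a projection $p\in B\cap\varphi(A)'$ with $\operatorname{Av}_\varphi(p)=1$. A $\mathcal C$-algebra $\mathbf A$ is *Rokhlin* if $A$ is separable and $\iota:\mathbf A\to\mathbf A_\infty$ has a Rokhlin projection.

For a possibly anomalous action $\alpha$ of a finite group, the condition reads $\sum_g\alpha_g(p)=1$. Coactions are treated in Section 8.

## 3. Induced correspondences

Let $\mathbf A,\mathbf B$ be $\mathcal C$-algebras and let $P:A\to B$ be any correspondence. In this section we abbreviate both $A_X$ and $B_X$ to $X$. Put
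$$\operatorname{Ind}P=\bigoplus_{X\in\mathrm{Irr}}XP\bar X,$$
with inclusions $j_X$ of the summands. We give it the equivariant structure familiar from induction to the Drinfeld centre (compare [NY]).

For $X,Z\in\mathrm{Irr}$ and $v\in\mathcal C(Z,YX)$, define $v^\sharp\in\mathcal C(\bar X,\bar ZY)$ by
$$(\varepsilon_Z\otimes1_Y)(1_Z\otimes v^\sharp)=(1_Y\otimes\varepsilon_X)(v\otimes1_{\bar X}).\tag{3.1}$$
Frobenius reciprocity is a bijection preserving the inner products $\operatorname{Tr}(f^*g)$. Hence $v\mapsto v^\sharp$ is bijective and $d_Z\operatorname{Tr}(v^{\sharp*}w^\sharp)=d_X\operatorname{Tr}(v^*w)$. This says that the scalars $v^{\sharp*}w^\sharp$ and $v^*w$ agree.

As $X,Z$ run through $\mathrm{Irr}$ and $v$ through orthonormal bases, the isometries
$$(1_Y\otimes j_X)(v\otimes1_P\otimes1_{\bar X})\qquad\text{and}\qquad(j_Z\otimes1_Y)(1_Z\otimes1_P\otimes v^\sharp)\tag{3.2}$$
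therefore decompose $Y\operatorname{Ind}P$ and $(\operatorname{Ind}P)Y$, respectively, into copies of $ZP\bar X$. Let $u_Y$ be the unitary carrying the first family to the second. From (3.1) we get
$$((f\otimes1)v)^\sharp=(1\otimes f)v^\sharp,\qquad((1\otimes w)v)^\sharp=(v^\sharp\otimes1)w^\sharp .$$
These identities say that $u$ is natural and multiplicative. So $\operatorname{Ind}P$ is an equivariant correspondence.

**Lemma 3.1.** *Let $E$ be equivariant and $s:P\to E$ a bimodule map. There is a unique equivariant map $\tilde s:\operatorname{Ind}P\to E$ with $\tilde sj_1=s$. Its components are*
$$\tilde s_X=(1_E\otimes\varepsilon_X)(u_X\otimes1_{\bar X})(1_X\otimes s\otimes1_{\bar X}).$$

*Proof.* Compose $u_Y(1_Y\otimes\tilde s)$ and $(\tilde s\otimes1_Y)u_Y$ with the first isometry in (3.2). Both composites have the form
$$(1_E\otimes g)(u_Z\otimes1_{\bar X})(1_Z\otimes s\otimes1_{\bar X}),$$
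where $g$ is respectively the right and the left side of (3.1). So $\tilde s$ is equivariant.

For $1_X\in\mathcal C(X,X1)$ we have $1_X^\sharp=d_X^{-1/2}r_X$, and the conjugate equation gives $\widetilde{j_1}=\mathrm{id}$. Any equivariant $S$ therefore satisfies $S=S\widetilde{j_1}=\widetilde{Sj_1}$. ∎

The next lemma is an analogue of Higman's criterion for relative projectivity.

**Lemma 3.2.** *If $p$ is a Rokhlin projection for $\varphi:\mathbf A\to\mathbf B$, then $[\varphi]\cong\operatorname{Ind}(pB)$ equivariantly, where $A$ acts on $pB$ through $\varphi_1$.*

*Proof.* Let $s:pB\to[\varphi]$ be the inclusion. Then
$$\tilde s_X(\xi\otimes b\otimes\eta)=\varepsilon_X(\varphi(\xi)b\eta),\qquad\tilde s_X^*(1)=\sum_i\xi_{X,i}\otimes p\otimes\varphi(\eta_{X,i}).\tag{3.3}$$
Hence $\tilde s\tilde s^*=\sum_X\tilde s_X\tilde s_X^*=\operatorname{Av}_\varphi(p)=1$. The term with $X=1$ is the projection $p$, so positivity forces $\tilde s_X^*s=0$ for $X\ne1$. Thus $\tilde s^*\tilde sj_1=j_1$. Uniqueness in Lemma 3.1 gives $\tilde s^*\tilde s=1$. ∎

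In particular, if $\mathbf B$ is Rokhlin with Rokhlin projection $p$, then $P=pB_\infty$ satisfies
$$\bigoplus_{X\in\mathrm{Irr}}B_X\,P\,(B_{\bar X})_\infty\cong[\iota].\tag{3.4}$$

## 4. Classification of morphisms

In this section $A$ is separable and $\mathbf B$ is Rokhlin.

**Lemma 4.1.** *Morphisms $\varphi,\psi:\mathbf A\to\mathbf B_\infty$ with unitarily equivalent underlying maps are unitarily equivalent.*

*Proof.* We may assume $\varphi_1=\psi_1$. By Lemma 2.1(b), the images of $\varphi$, $\psi$ and $\iota:\mathbf B\to\mathbf B_\infty$ generate a separable $\mathcal C$-subalgebra $\mathbf S\subset\mathbf B_\infty$.

Represent a Rokhlin projection for $\iota$ by a sequence. A sufficiently fast subsequence gives a projection $p$ commuting with $S$. We still have $\operatorname{Av}_\iota(p)=1$, since this equation has constant coefficients.

By (2.3), each of $\operatorname{Av}_\iota(p)$, $\operatorname{Av}_\varphi(p)$ and $\operatorname{Av}_\psi(p)$ equals the average of $p$ for the inclusion of $\mathbf S$. So $p$ is a Rokhlin projection for both $\varphi$ and $\psi$. Lemma 3.2 gives $[\varphi]\cong\operatorname{Ind}(pB_\infty)\cong[\psi]$ equivariantly. ∎

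**Theorem 4.2.** (a) *Morphisms $\mathbf A\to\mathbf B$ with approximately unitarily equivalent underlying maps are approximately unitarily equivalent.*

(b) *A unital \*-homomorphism $\theta:A\to B$ is approximately unitarily equivalent to the underlying map of a morphism if and only if $A_X[\theta]\approx[\theta]B_X$ for all $X\in\mathrm{Irr}$.*

*Proof.* Part (a) follows from Lemma 4.1, because unitaries in $B_\infty$ lift to sequences of unitaries. Necessity in (b) is clear.

For sufficiency, take $P$ as in (3.4). By (2.2),
$$\operatorname{Ind}([\theta]P)=\bigoplus_XA_X[\theta]P(B_{\bar X})_\infty\cong\bigoplus_X[\theta]B_XP(B_{\bar X})_\infty\cong[\iota\circ\theta].$$
Transporting the equivariant structure gives a morphism $\mathbf A\to\mathbf B_\infty$ with underlying map $\iota\circ\theta$. Represent it by a sequence of maps $\varphi^{(n)}$.

We now use the reparametrization argument of [Ga, GN]. Whenever $k(n)\to\infty$, the sequence $(\varphi^{(k(n))})_n$ represents a morphism with underlying map $\iota\circ\theta$. By Lemma 4.1, any two such morphisms are unitarily equivalent.

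It follows that for every finite set $F\subset\bigsqcup A_X$ and $\delta>0$, and all sufficiently large $m,n$, there is a unitary $w\in B$ with
$$\|w\varphi^{(m)}(\xi)w^*-\varphi^{(n)}(\xi)\|<\delta\qquad(\xi\in F).$$
Indeed, a sequence of counterexamples $(m,n)$ would give two inequivalent reparametrizations.

Apply this to increasing finite sets $F_l$ with dense union and to $\delta=2^{-l}$. We obtain $n_1<n_2<\cdots$ and unitaries $w_l$ such that $\operatorname{Ad}(w_1\cdots w_{l-1})\circ\varphi^{(n_l)}$ is pointwise Cauchy on $\bigcup F_l$. The morphism into $\mathbf B_\infty$ represented by this sequence therefore takes values in $\mathbf B$. Its underlying map is approximately unitarily equivalent to $\theta$. ∎

**Proof of Theorem B(1).** Necessity is clear. For sufficiency, apply (b) to $\theta$ and $\theta^{-1}$ to get morphisms $\varphi$ and $\psi$. By (a), both composites are approximately unitarily equivalent to the identity.

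Elliott's two-sided intertwining [R1, Corollary 2.3.4] uses only separability, completeness, contractivity and the identity $\varphi\circ\operatorname{Ad}w=\operatorname{Ad}\varphi(w)\circ\varphi$. It therefore applies to $\mathcal C$-algebras, as carried out in [GN]. It gives an isomorphism approximately unitarily equivalent to $\varphi$. ∎

## 5. Locally induced modules

Let $\tau(r)$ be the coefficient of $1$ in $r\in R$, so that $\tau(\bar XY)=\delta_{X,Y}$ for $X,Y\in\mathrm{Irr}$. This positive trace makes $R\otimes\mathbb C$ a C\*-algebra, so $R\otimes\mathbb Q$ is semisimple.

For every abelian group $G$ there is an isomorphism of right $R$-modules
$$G\otimes R\cong\operatorname{Hom}_{\mathbb Z}(R,G),\qquad g\otimes r\mapsto\big(s\mapsto\tau(rs)g\big).\tag{5.1}$$
For a module $L$, the map $L\to L\otimes R$, $l\mapsto\sum_XlX\otimes\bar X$, corresponds under (5.1) to $l\mapsto(s\mapsto ls)$. It is therefore $R$-linear.

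**Lemma 5.1.** *If $\mathbf A$ is Rokhlin, then $M=K_i(A)$ is locally induced for $i=0,1$.*

*Proof.* Lifting projections or unitaries gives a natural map $K_i(A_\infty)\to\prod M/\bigoplus M$. Hence (3.4) gives an additive map $g:M\to\prod M/\bigoplus M$ with
$$\sum_Xg(mX)\bar X=(m,m,\dots).$$

Let $L\subset M$ be a finitely generated submodule. It is finitely presented as an abelian group, so $g|_L$ lifts to a sequence of additive maps $g_n:L\to M$. For large $n$ we have $\sum_Xg_n(lX)\bar X=l$ for all $l\in L$. Thus the inclusion of $L$ factors $R$-linearly as $L\to L\otimes R\to M$, the second map being $l\otimes r\mapsto g_n(l)r$.

Since $M$ is countable, we can exhaust it by finitely generated submodules $L_k$ such that $L_{k+1}$ contains the image of $L_k\otimes R$. Then $M=\varinjlim L_k\otimes R$. ∎

For right $R$-modules $M$ and $N$, the group $\operatorname{Hom}_{\mathbb Z}(M,N)$ is an $R$-bimodule via $(rhs)(m)=h(mr)s$. By functoriality, so are $\operatorname{Ext}_{\mathbb Z}(M,N)$ and its quotient
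$$\overline{\operatorname{Ext}}(M,N)=\operatorname{Ext}_{\mathbb Z}(M,N)/\operatorname{PExt}(M,N).$$
Here $\operatorname{PExt}$ consists of the extensions that split over every finitely generated subgroup of $M$.

A *derivation* into a bimodule is an additive map $\partial$ on $R$ with $\partial(rs)=r\partial(s)+\partial(r)s$. It is *inner* if $\partial(r)=rh-hr$ for some $h$.

**Proposition 5.2.** *Let $M$ be locally induced and $N$ any $R$-module.*

(a) $\operatorname{Ext}_R^2(M,N)=0$.

(b) *If $N$ is a quotient of an $R\otimes\mathbb Q$-module, every derivation $R\to\operatorname{Hom}_{\mathbb Z}(M,N)$ is inner.*

(c) *Every derivation $R\to\overline{\operatorname{Ext}}(M,N)$ is inner.*

*Proof.* Write $M=\varinjlim I_n$ with $I_n=G_n\otimes R$. Tensoring a free resolution of $G_n$ with $R$ gives a resolution of $I_n$ of length one, free over both $R$ and $\mathbb Z$. Over either ring we have Milnor's exact sequence
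$$0\to{\varprojlim}^1\operatorname{Ext}^{k-1}(I_n,N)\to\operatorname{Ext}^k(M,N)\to\varprojlim\operatorname{Ext}^k(I_n,N)\to0.\tag{5.2}$$

(a) By (5.2), $\operatorname{Ext}_R^3(M,-)=0$, so $\operatorname{Ext}_R^2(M,-)$ preserves surjections. The module $N$ is a quotient of $N\otimes R$. By (5.1) and Shapiro's lemma,
$$\operatorname{Ext}_R^2(M,N\otimes R)=\operatorname{Ext}_{\mathbb Z}^2(M,N)=0 .$$

(b) For an $R\otimes\mathbb Q$-module $W$, semisimplicity gives
$$\operatorname{Ext}_R^1(M,W)=\operatorname{Ext}^1_{R\otimes\mathbb Q}(M\otimes\mathbb Q,W)=0.$$
By (a), $\operatorname{Ext}_R^1(M,-)$ preserves surjections. Hence $\operatorname{Ext}_R^1(M,N)=0$.

A derivation $\partial$ defines a module structure on $N\oplus M$ by $(x,m)r=(xr+\partial(r)(m),mr)$. This extension has an $R$-linear splitting $m\mapsto(h(m),m)$, and then $\partial(r)=rh-hr$.

(c) Put $J_n=\operatorname{Ext}_{\mathbb Z}(I_n,N)$. Each $I_n$ is a finitely generated group, and the inclusion of any finitely generated subgroup of $M$ factors through some $I_n$. So (5.2) over $\mathbb Z$ gives $\overline{\operatorname{Ext}}(M,N)=\varprojlim J_n$.

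The resolution above identifies the bimodule $J_n$ with $\operatorname{Hom}_{\mathbb Z}(R,N_n)$, where $N_n=\operatorname{Ext}_{\mathbb Z}(G_n,N)$. This has two consequences.

* Every derivation into $J_n$ is inner, by the splitting argument in (b), since $\operatorname{Ext}_R^1(R,N_n)=0$.
* The centre $Z_n=\{y\in J_n:ry=yr\text{ for all }r\}$ is $\operatorname{Hom}_R(R,N_n)=N_n$. Computing with the same resolution, the forgetful map $\operatorname{Ext}_R^1(I_n,N)\to J_n$ is an isomorphism onto $Z_n$.

The forgetful maps commute with the connecting maps $\pi_n:J_{n+1}\to J_n$. So (a) and (5.2) over $R$, with $k=2$, give ${\varprojlim}^1Z_n=0$.

Now let $\partial$ be a derivation into $\varprojlim J_n$. Choose $y_n\in J_n$ implementing its $n$-th component. Then $y_n-\pi_ny_{n+1}\in Z_n$. Since ${\varprojlim}^1Z_n=0$, there are $z_n\in Z_n$ with $y_n-\pi_ny_{n+1}=z_n-\pi_nz_{n+1}$. The compatible sequence $(y_n-z_n)$ implements $\partial$. ∎

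## 6. Proof of Theorem A

### Results quoted from classification theory

The total invariant $\underline KT_u(A)$ of [CGSTW, §§2–3] adds two things to $KT_u(A)$. The first is total K-theory $\underline K(A)$, which consists of $K_*(A)$ and the groups $K_*(A;\mathbb Z/n)$ with their Bockstein operations $\Lambda$. The second is the Hausdorffized unitary algebraic $K_1$-group, which we denote by $\mathsf U(A)$. We use the following facts.

**(K1)** There are natural maps $\operatorname{Th}:\operatorname{Aff}T(A)\to\mathsf U(A)$ and $a:\mathsf U(A)\to K_1(A)$ inducing an exact sequence
$$0\to\operatorname{Aff}T(A)\big/\overline{\{\hat x:x\in K_0(A)\}}\to\mathsf U(A)\to K_1(A)\to0 .$$

**(K2)** The Bockstein operations include an exact sequence
$$K_0(A)\xrightarrow{\mu_n}K_0(A;\mathbb Z/n)\xrightarrow{\nu_n}K_1(A)\xrightarrow{n}K_1(A)$$
and maps $c:K_0(A;\mathbb Z/n)\to K_0(A;\mathbb Z/nm)$ with $c\mu_n=m\mu_{nm}$ and $\nu_{nm}c=\nu_n$. There are natural homomorphisms $\zeta_n:K_0(A;\mathbb Z/n)\to\mathsf U(A)$ with $a\zeta_n=\nu_n$ and $\zeta_n\mu_n(x)=\operatorname{Th}(\hat x/n)$ [CGSTW, §3.1].

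**(K3)** For classifiable $A$ and $B$, the kernel of
$$\operatorname{Hom}_\Lambda(\underline K(A),\underline K(B))\to\operatorname{Hom}(K_*(A),K_*(B))$$
is naturally $\bigoplus_i\overline{\operatorname{Ext}}(K_i(A),K_{1-i}(B))$. This combines the universal coefficient theorem [RS] with the universal multicoefficient theorem [DL].

**(K4)** A morphism of total invariants is a triple $(\underline\alpha,\beta,\gamma)$ commuting with the pairing, $\operatorname{Th}$, $a$ and all $\zeta_n$. Here $\underline\alpha$ is a $\Lambda$-morphism preserving $[1]$, $\beta$ is a homomorphism on $\mathsf U$, and $\gamma$ is a unital positive linear map on $\operatorname{Aff}T$. For classifiable $A$ and $B$, these triples correspond bijectively to approximate unitary equivalence classes of unital \*-homomorphisms $A\to B$. Moreover, every morphism of $KT_u$ is induced by such a homomorphism. See [CGSTW, Theorem B and Corollary C], and also [GLN].

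A correspondence given by $\theta:A\to M_n(B)$ induces maps on all these groups. On $\operatorname{Aff}T$ one uses the unnormalized trace of $M_n$, and on $\mathsf U$ one uses $[u]\mapsto[\theta(u)+1-\theta(1)]$. The induced maps depend only on the isomorphism class of the correspondence. They add under direct sums and compose under tensor products.

They also commute with all the structure maps above. Indeed, each functor preserves finite direct sums of algebras, so naturality extends to nonunital homomorphisms by passing to $A\oplus\mathbb C$. In particular it applies to $\theta$ and to the corner embedding $B\to M_n(B)$, which induces isomorphisms.

Thus an action of $\mathcal C$ makes all these groups right $R$-modules, and all the structure maps $R$-linear.

### The proof

A cocycle conjugacy clearly induces an $R$-linear map. Conversely, let $(\alpha_0,\alpha_1,\gamma):KT_u(A)\to KT_u(B)$ be an $R$-linear isomorphism. By (K4), it extends to a morphism $(\underline\alpha,\beta,\gamma)$ of total invariants. We correct $\underline\alpha$ and $\beta$ to make them $R$-linear.

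Put $V=\ker(a:\mathsf U(B)\to K_1(B))$. By (K1), $V$ is a quotient of the $R\otimes\mathbb Q$-module $\operatorname{Aff}T(B)$. In particular, $V$ is divisible.

**Step 1: correcting total K-theory.** Since $\alpha_0$ and $\alpha_1$ are $R$-linear, the derivation $r\mapsto r\underline\alpha-\underline\alpha r$ takes values in the kernel described in (K3). By Lemma 5.1 and Proposition 5.2(c), there is an element $d$ of that kernel such that $\underline\alpha'=\underline\alpha+d$ is $R$-linear.

**Step 2: restoring compatibility with $\zeta_n$.** On the torsion subgroup of $K_1(A)$, define
$$h(\nu_nx)=\zeta_n(dx),\qquad x\in K_0(A;\mathbb Z/n).$$
For fixed $n$ this is a well-defined homomorphism on the $n$-torsion, since $d\mu_n=0$.

Since $\nu_nd=0$, we can write $dx=\mu_ny$, and then $\zeta_n(dx)=\operatorname{Th}(\hat y/n)\in V$. Moreover, $\nu_{nm}(cx)=\nu_nx$ and
$$\zeta_{nm}(dcx)=\zeta_{nm}(m\mu_{nm}y)=\operatorname{Th}(\hat y/n).$$
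So the definitions for different $n$ agree.

As $V$ is divisible, $h$ extends to a homomorphism $K_1(A)\to V$. Put $\beta'=\beta+h\circ a$. Then $\beta'\zeta_n=\zeta_n\underline\alpha'$, while compatibility with $\operatorname{Th}$ and $a$ is unchanged. Thus $(\underline\alpha',\beta',\gamma)$ is a morphism of total invariants.

**Step 3: correcting algebraic $K_1$.** Consider $\partial(r)=r\beta'-\beta'r:\mathsf U(A)\to\mathsf U(B)$. This map

* takes values in $V$, because $\alpha_1$ is $R$-linear;
* vanishes on the image of $\operatorname{Th}$, because $\gamma$ is $R$-linear;
* vanishes on the image of each $\zeta_n$, because $\underline\alpha'$ is $R$-linear.

By (K1) and (K2), these images generate $a^{-1}(\operatorname{Tor}K_1(A))$. Hence $\partial$ is a derivation into $\operatorname{Hom}_{\mathbb Z}(M,V)$, where $M=K_1(A)/\operatorname{Tor}K_1(A)$.

Write $K_1(A)=\varinjlim G_n\otimes R$. Then $M=\varinjlim(G_n/\operatorname{Tor}G_n)\otimes R$ is locally induced. By Proposition 5.2(b), we can add to $\beta'$ a map of the form $\mathsf U(A)\to M\to V$ to obtain an $R$-linear map $\beta''$.

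The added map takes values in $V$ and vanishes on the images of $\operatorname{Th}$ and all $\zeta_n$. So $(\underline\alpha',\beta'',\gamma)$ is an $R$-linear morphism of total invariants extending the given isomorphism.

**Step 4: lifting.** By the five lemma, this morphism is an isomorphism. By (K4) and Elliott intertwining, it is induced by an isomorphism $\theta:A\to B$.

For $X\in\mathrm{Irr}$, the correspondences $A_X[\theta]$ and $[\theta]B_X$ now induce the same maps on all the groups above. Their underlying Hilbert $B$-modules are nonzero and have the same $K_0$-class. Since $B$ is purely infinite or has stable rank one [R2], these modules are isomorphic. Identify both with a module $F$.

The two left actions are unital \*-homomorphisms from $A$ to the classifiable algebra $\mathcal L(F)$. They have the same total invariant, because $F:\mathcal L(F)\to B$ is an invertible correspondence. By (K4), $A_X[\theta]\approx[\theta]B_X$.

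Theorem B(1) gives a cocycle conjugacy whose underlying map is approximately unitarily equivalent to $\theta$. It induces $(\alpha_0,\alpha_1,\gamma)$. ∎

## 7. Existence of actions

### Regular $\mathcal C$-algebras

Let $\mathcal C$ act on $\mathbb C^{\mathrm{Irr}}$ by the bimodules
$$\bigoplus_{Y,Z\in\mathrm{Irr}}\mathcal C(Z,YX),\qquad X\in\mathcal C,$$
with left action through $Y$ and right action through $Z$. The inner product is $v^*w$. The product of $v\in\mathcal C(Z,YX)$ and $w\in\mathcal C(Z',ZX')$ is $(v\otimes1)w$. A morphism $f$ acts by $v\mapsto(1_Y\otimes f)v$.

Let $z$ be the minimal projection labelled by $1$. The $Y$-coordinate of the $X$-term in $\operatorname{Av}_{\mathrm{id}}(z)$ is
$$(1_Y\otimes\varepsilon_X)(q\otimes1_{\bar X})(1_Y\otimes\varepsilon_X^*),$$
where $q$ projects $YX$ onto its trivial isotypic component. This vanishes unless $Y\cong\bar X$. In that case $q=d_X^{-1}r_Xr_X^*$, and the expression equals $1$. Hence $\operatorname{Av}_{\mathrm{id}}(z)=1$.

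Tensoring with a C\*-algebra $S$ gives an action on $S^{\mathrm{Irr}}$. We call this action, and those Morita equivalent to it, *regular*. Let $\mathrm{ev}:S^{\mathrm{Irr}}\to S$ be evaluation at $1$.

For a central element $t$ we have $\operatorname{Av}_{\mathrm{id}}(t)=\sum_X\varepsilon_X(1\otimes t\otimes1)\varepsilon_X^*$, an expression preserved by Morita equivalence. So every regular $\mathcal C$-algebra has a central projection $z$ with $\operatorname{Av}_{\mathrm{id}}(z)=1$.

### Proof of Theorem C

Necessity is Lemma 5.1. For sufficiency, write $M_*=\varinjlim(G_n\otimes R,f_n)$ with $\mathbb Z/2$-graded groups $G_n$. We may assume that $e$ comes from an element $e_1$ of the first stage.

Choose UCT Kirchberg algebras $S_n$ with $K_*(S_n)=G_n$. Then $K_*(S_n^{\mathrm{Irr}})=G_n\otimes R$ as $R$-modules. The Kirchberg–Phillips theorem [R1, Chapter 8] provides correspondences $L_n:S_n\to S_{n+1}^{\mathrm{Irr}}$ that induce $g\mapsto f_n(g\otimes1)$ and have all components nonzero.

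The equivariant correspondence $T_n=\operatorname{Ind}([\mathrm{ev}]L_n)$ induces an $R$-linear map agreeing with $f_n$ on $G_n\otimes1$. So it induces $f_n$. Its $(Y,Z)$-component is $\bigoplus_WL_n^W\otimes\mathcal C(Z,WY)$, where $L_n^W$ is the $W$-component of $L_n$. This is nonzero for all $Y,Z$.

Choose a full finitely generated projective Hilbert $S_1^{\mathrm{Irr}}$-module $F_1$ with class $e_1$. Put $F_{n+1}=F_nT_n$ and $D_n=\mathcal L(F_n)$. The $T_n$ become morphisms $\mathbf D_n\to\mathbf D_{n+1}$ of regular $\mathcal C$-algebras. Taking inductive limits of the algebras and the bimodules gives a $\mathcal C$-algebra $\mathbf A$; by Lemma 2.1(a), $A_X\cong(D_1)_X\otimes_{D_1}A$ as right modules.

The algebra $A$ is a limit of finite direct sums of UCT Kirchberg algebras with all partial maps nonzero. So it is a UCT Kirchberg algebra, and it has the required invariant. The projections $z_n\in D_n$ form a central sequence in $A$. Computing $\operatorname{Av}$ with decompositions from $\mathbf D_1$ shows that $(z_n)$ is a Rokhlin projection. ∎

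Taking $S_n=\mathbb C$ and any $L_n$ with nonzero components gives Rokhlin actions of $\mathcal C$ on simple AF algebras. Tensoring these with classifiable algebras gives further examples for Theorem A.

### Descending an action to a subalgebra

The next lemma uses a generalized inductive limit in the spirit of [BK].

**Lemma 7.1.** *Let $\mathbf D$ be a separable regular $\mathcal C$-algebra and $i:A\to D$ a unital inclusion. Suppose that $\Phi:\mathbf D\to\mathbf D_\infty$ is a morphism with $\Phi(D)\subset A_\infty$ and $\Phi|_A=\iota$. Then $A$ has a Rokhlin action with $A_X[i]\approx[i]D_X$ for all $X$.*

*Proof.* Fix a countable set of morphisms of $\mathcal C$ that is dense in each morphism space and contains all $\bar r_X$, $\varepsilon_X$ and $(\mathbb Q+i\mathbb Q)1_X$. A *term* is an expression built from variables and the constant $1$ using sums, products, inner products and these morphisms. Enumerate the terms as $t_1,t_2,\dots$.

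Represent $\Phi$ by maps $\varphi^{(k)}:D_X\to D_X$, not necessarily linear, with $\varphi^{(k)}(D)\subset A$ and $\varphi^{(k)}|_A=\mathrm{id}$. For every term $t$ and tuple $\xi$,
$$\limsup_k\|t(\varphi^{(k)}\xi)\|=\|\Phi(t(\xi))\|\le\|t(\xi)\|.$$

Let $s_1,s_2,\dots$ be a list containing $z$, a dense subset of $A$, and the elements in one decomposition $\bar r_X(1)=\sum\xi_j\eta_j$ for each $X$. Inductively choose finite sets $F_n\subset\bigsqcup D_X$ and maps $\psi_n=\varphi^{(k_n)}$, with $k_1<k_2<\cdots$, such that:

* $F_n$ contains $s_1,\dots,s_n$, the set $\psi_{n-1}(F_{n-1})$, and the values of $t_1,\dots,t_n$ on tuples from that set;
* $\|t_j(\psi_n\xi)\|\le\|t_j(\xi)\|+2^{-n}$ for all $j\le n$ and all tuples $\xi$ from $F_n$.

For $\xi\in F_n$, let $\Psi_n(\xi)\in\mathbf D_\infty$ be represented by $(\psi_{m-1}\circ\cdots\circ\psi_n(\xi))_{m>n}$. This sequence is bounded, since a single variable is a term. Summing the errors gives
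$$\|t_j(\Psi_n\xi)\|\le\|t_j(\xi)\|+2^{1-n}\qquad(j\le n,\ \xi\text{ a tuple from }F_n).\tag{7.1}$$

Let $\Sigma=\bigcup_n\Psi_n(F_n)$. Since $\Psi_{n+1}\circ\psi_n=\Psi_n$, every $x\in\Sigma$ has a representing sequence $(x_n)$ with $x_n\in\psi_{n-1}(F_{n-1})$ and $x=\Psi_n(x_n)$ for all large $n$.

Let $A_X$ be the closure of $\Sigma\cap(D_X)_\infty$. For $b\in F_n\cap D$, the sequence defining $\Psi_n(b)$ is constant with value $\psi_n(b)\in A$. Hence $A_1=A$.

*The spaces $A_X$ form an action.* Let $t$ be a term and $x$ a tuple from $\Sigma$. Apply (7.1) to the term $y-t(x)$. For large $n$ we get
$$\|\Psi_n(t(x_n))-t(x)\|\le2^{1-n}.$$
So the $A_X$ are subspaces stable under all the operations. Similarly, (7.1) gives $\sum\Psi_n(\xi_j)\Psi_n(\eta_j)\to\bar r_X(1)$. By Lemma 2.1(b), $\mathbf A=(A_X)$ is a $\mathcal C$-algebra.

The inclusion $\mathbf A\to\mathbf D_\infty$ is a morphism with underlying map $\iota\circ i$. Hence $A_X[i][\iota]\cong[i]D_X[\iota]$, and (2.1) gives $A_X[i]\approx[i]D_X$.

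*The action is Rokhlin.* For large $n$, put $p_n=\Psi_n(z)=\psi_n(z)\in A$. These elements form a subsequence of a sequence representing $\Phi(z)$. So they define a projection $p\in A_\infty\cap A'$.

Given $\delta>0$, choose $x_{X,j},y_{X,j}\in\Sigma$ with $\|\varepsilon_X^*(1)-\sum_jx_{X,j}y_{X,j}\|<\delta$ for all $X\in\mathrm{Irr}$. For large $n$ the same inequalities hold in $\mathbf D$ for the representing tuples $x_n,y_n$. Put
$$t(x,y,q)=\sum_{X,j}\varepsilon_X(x_{X,j}\,q\,y_{X,j})-1,\qquad C=\sum_{X\in\mathrm{Irr}}\|\varepsilon_X\|.$$
The insertion maps of $p$ and $z$ are contractions. Together with (7.1) and $\operatorname{Av}_{\mathrm{id}}(z)=1$, this gives
$$\|\operatorname{Av}_\iota(p)-1\|\le C\delta+\limsup_n\|t(x,y,p_n)\|\le C\delta+\limsup_n\|t(x_n,y_n,z)\|\le2C\delta .$$
Since $\delta$ was arbitrary, $\operatorname{Av}_\iota(p)=1$. ∎

### Proof of Theorem B(2)

Necessity follows from (3.4) and (2.2).

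For sufficiency, give $D'=A^{\mathrm{Irr}}$ the regular action. Let $\Gamma:A\to D'$ be the correspondence whose $Y$-component is $E_{\bar Y}$. Then $\Gamma[\mathrm{ev}]\cong A$. By Frobenius reciprocity, the $Z$-component of $\Gamma D'_X$ is
$$\bigoplus_YE_{\bar Y}\otimes\mathcal C(Z,YX)\cong E_{X\bar Z}\approx E_XE_{\bar Z}.$$
Therefore
$$\Gamma D'_X\approx E_X\Gamma.\tag{7.2}$$

With $P$ as in $(*)$, define a correspondence $Q:D'\to A_\infty$ by
$$Q=\bigoplus_{X\in\mathrm{Irr}}D'_X\,[\mathrm{ev}]\,P\,(E_{\bar X})_\infty .$$
By (7.2), (2.2) and $(*)$,
$$\Gamma Q\cong[\iota],\qquad Q\Gamma_\infty\cong\operatorname{Ind}([\mathrm{ev}]P\Gamma_\infty).\tag{7.3}$$

Each $E_X$ is full, since $E_{\bar X}E_X$ contains $A$ as a right Hilbert module summand. So $\Gamma$ is full, and we can transport everything to the Morita equivalent algebra $D=\mathcal L(\Gamma)$. Then $\Gamma$ becomes $[i]$ for a unital \*-homomorphism $i:A\to D$. Projection onto the summand $\mathcal L(E_1)=A$ is a left inverse of $i$.

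By the first isomorphism in (7.3), $Q$ becomes $[q]$ for a unital \*-homomorphism $q:D\to A_\infty$ with $q\circ i=\iota$. By the second, $[i_\infty\circ q]$ has an equivariant structure. So $i_\infty\circ q$ underlies a morphism $\Phi:\mathbf D\to\mathbf D_\infty$.

Lemma 7.1 and (7.2) now give a Rokhlin action on $A$ with
$$A_X[i]\approx[i]D_X\approx E_X[i].$$
Tensoring on the right with the left inverse of $i$ gives $A_X\approx E_X$. ∎

## 8. Hopf algebras and $G$-kernels

Let $H$ be a finite-dimensional C\*-Hopf algebra. Let $\mathcal C$ be the category of its finite-dimensional unital \*-representations $(\pi,V_\pi)$, with tensor product $(\pi\otimes\pi')\circ\Delta^{\mathrm{op}}$.

A coaction $\rho(a)=a_{(0)}\otimes a_{(1)}$ gives a $\mathcal C$-algebra with $A_\pi=V_\pi\otimes A$ and products
$$(v\otimes a)(w\otimes b)=v\otimes\pi'(a_{(1)})w\otimes a_{(0)}b,\qquad v\in V_\pi,\ w\in V_{\pi'} .$$
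Let $\mathbf F$ be the $\mathcal C$-algebra of the trivial coaction on $\mathbb C$. Then $\kappa_\rho(v)=v\otimes1$ defines a morphism $\kappa_\rho:\mathbf F\to\mathbf A$.

Conversely, any morphism $\kappa:\mathbf F\to\mathbf A$ identifies $A_\pi$ with $V_\pi\otimes A$, by Lemma 2.1(a). The left actions of $A$ are natural in $\pi$, so they assemble into a \*-homomorphism $\rho:A\to A\otimes H$. Associativity of the products gives coassociativity, and $A_1=A$ gives the counit law.

Thus coactions are the same as pairs $(\mathbf A,\kappa)$. If an isomorphism $\varphi$ satisfies $\varphi\circ\kappa_\rho=\kappa_\sigma$, then $\varphi_1$ conjugates $\rho$ to $\sigma$.

Here $d_\pi=\dim V_\pi$ and $\bar r_\pi(1)=\sum_je_j\otimes\bar e_j$. The Haar trace is $h=(\dim H)^{-1}\sum_\pi d_\pi\operatorname{Tr}\circ\pi$. Hence
$$\operatorname{Av}_\iota(p)=\sum_{\pi\in\mathrm{Irr}}d_\pi\,(\mathrm{id}\otimes\operatorname{Tr}\circ\bar\pi)\rho_\infty(p)=(\dim H)\,(\mathrm{id}\otimes h)\rho_\infty(p).$$
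By [KT, Corollary 6.4], $\rho$ has the Rokhlin property exactly when $(\mathrm{id}\otimes h)\rho_\infty(p)=1/\dim H$ for some projection $p\in A_\infty\cap A'$. So the two definitions agree.

The next lemma contains the two cohomology vanishing theorems of [KT] in our language.

**Lemma 8.1.** *Let $\mathbf B$ be Rokhlin. A morphism $\mathbf F\to\mathbf B$ exists if $B_\pi\cong B^{d_\pi}$ as right Hilbert modules for all $\pi\in\mathrm{Irr}$. Any two morphisms $\mathbf F\to\mathbf B$ are unitarily equivalent.*

*Proof.* Existence is Theorem 4.2(b) applied to $\mathbb C\to B$.

Let $\kappa,\kappa'$ be two morphisms. By Theorem 4.2(a), we may assume that they are as close as we wish on a given finite set. Let $P=B$, viewed as a correspondence $\mathbb C\to B$. Lemma 3.1 extends $\mathrm{id}_P$ to equivariant maps $W:\operatorname{Ind}P\to[\kappa]$ and $W':\operatorname{Ind}P\to[\kappa']$. As in (3.3),
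$$W'W^*=\sum_{\pi,i}\varepsilon_\pi\big(\kappa'(\xi_{\pi,i})\kappa(\eta_{\pi,i})\big).$$
This is close to $\sum_\pi d_\pi^2=\dim H$, hence invertible. The unitary in its polar decomposition is equivariant. ∎

**Proof of Corollary D.** (1) A conjugacy induces a module isomorphism. Conversely, Theorem A lifts a module isomorphism to a cocycle conjugacy $\varphi$. By Lemma 8.1, after an inner perturbation we have $\varphi\circ\kappa_\rho=\kappa_\sigma$. Then $\varphi_1$ is a conjugacy.

(2) The condition on $e$ is necessary because $A_\pi=V_\pi\otimes A$. Conversely, take the action given by Theorem C. The module $A_\pi$ is nonzero and has class $d_\pi[1]$. Since $A$ is purely infinite, $A_\pi\cong A^{d_\pi}$. By Lemma 8.1, the action comes from a coaction.

(3) Let $E_\pi=V_\pi\otimes A$, with left action given by $\rho$. Approximate coassociativity says exactly that $E_\pi E_{\pi'}\approx E_{\pi\pi'}$ for all $\pi,\pi'$. Necessity therefore follows from Theorem B(2).

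Conversely, that theorem gives a Rokhlin action with $A_\pi\approx E_\pi$. By Lemma 8.1, it comes from a coaction $\sigma$. The relations $A_\pi\approx E_\pi$ say that $\sigma$ and $\rho$ are approximately unitarily equivalent in each matrix block of $H$. ∎

**Proof of Corollary E.** Necessity is clear. For sufficiency, choose lifts $\alpha,\beta$ of the two kernels with the same 3-cocycle. They define Rokhlin actions of the same pointed unitary fusion category (see [GS]), whose fusion ring is $\mathbb Z[G]$.

Theorem A gives a cocycle conjugacy. Its underlying map $\theta$ satisfies $A_g[\theta]\cong[\theta]B_g$ for all $g$. This says that $\theta\alpha_g\theta^{-1}=\beta_g$ modulo inner automorphisms. ∎

## References

[BS] S. Barlak, G. Szabó, *Rokhlin actions of finite groups on UHF-absorbing C\*-algebras*, Trans. Amer. Math. Soc. 369 (2017).

[BSV] S. Barlak, G. Szabó, C. Voigt, *The spatial Rokhlin property for actions of compact quantum groups*, J. Funct. Anal. 272 (2017).

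[BK] B. Blackadar, E. Kirchberg, *Generalized inductive limits of finite-dimensional C\*-algebras*, Math. Ann. 307 (1997).

[CGSTW] J. Carrión, J. Gabe, C. Schafhauser, A. Tikuisis, S. White, *Classifying \*-homomorphisms I: Unital simple nuclear C\*-algebras*, arXiv:2307.06480.

[DL] M. Dadarlat, T. Loring, *A universal multicoefficient theorem for the Kasparov groups*, Duke Math. J. 84 (1996).

[Ga] J. Gabe, *A new proof of Kirchberg's $\mathcal O_2$-stable classification*, J. Reine Angew. Math. 761 (2020).

[GKL] E. Gardella, M. Kalantar, M. Lupini, *Rokhlin dimension for compact quantum group actions*, arXiv:1703.10999.

[GaS] E. Gardella, L. Santiago, *Equivariant \*-homomorphisms, Rokhlin constraints and equivariant UHF-absorption*, J. Funct. Anal. 270 (2016).

[GN] S. Girón Pacheco, R. Neagu, *An Elliott intertwining approach to classifying actions of C\*-tensor categories*, arXiv:2310.18125.

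[GS] S. Girón Pacheco, G. Szabó, *Classification of anomalous actions of finite groups with the Rokhlin property*, arXiv:2608.09517.

[GLN] G. Gong, H. Lin, Z. Niu, *Homomorphisms into simple $\mathcal Z$-stable C\*-algebras, II*, J. Noncommut. Geom. 17 (2023).

[I1] M. Izumi, *Finite group actions on C\*-algebras with the Rohlin property, I*, Duke Math. J. 122 (2004).

[I2] M. Izumi, *Finite group actions on C\*-algebras with the Rohlin property, II*, Adv. Math. 184 (2004).

[KT] K. Kodaka, T. Teruya, *The Rohlin property for coactions of finite dimensional C\*-Hopf algebras on unital C\*-algebras*, J. Operator Theory 74 (2015). Numbering follows the 2012 arXiv version.

[NT] S. Neshveyev, L. Tuset, *Compact Quantum Groups and Their Representation Categories*, Soc. Math. France, 2013.

[NY] S. Neshveyev, M. Yamashita, *Drinfeld center and representation theory for monoidal categories*, Comm. Math. Phys. 345 (2016).

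[R1] M. Rørdam, *Classification of Nuclear, Simple C\*-algebras*, Encyclopaedia Math. Sci. 126, Springer, 2002.

[R2] M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004).

[RS] J. Rosenberg, C. Schochet, *The Künneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor*, Duke Math. J. 55 (1987).

[T] R. Tomatsu, *Centrally free actions of amenable C\*-tensor categories on von Neumann algebras*, arXiv:1812.04222.
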